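\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{Exact weak-noise probability of the emergence of helices behind a fast precipitation front}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The competition between bands and helices behind a diffusive reaction front is analyzed in the noisy Cahn-Hilliard model. For weak noise and a fast front, we determine the limiting distribution of the pattern, both in a cylindrical layer and in a filled tube. The probability $P_{\rm H}$ that the precipitate emerges as a single helix follows as an elementary function of one combination of radius, front speed and noise amplitude. The formula is exact over an interval of radii above a sharp threshold, and has an explicit error bound for larger radii.
\end{abstract}

\maketitle

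An achiral mixture in an achiral container can precipitate as a helix. Liesegang experiments provide a long-known example \cite{MKR}: tubes prepared in the same way yield sometimes a stack of bands and sometimes a screw. The quantity that a theory has to predict is therefore a probability.

Thomas, Lagzi, Moln\'ar, and R\'acz \cite{PRL} measured this probability, $P_{\rm H}$, and reproduced its trends by simulating the Cahn-Hilliard model of Ref.~\cite{Antal} with noise. They also estimated that helices require a circumference $L_y$ in the range
\begin{equation}
8\pi^2\sigma<L_y^2<4D_f\sigma|\ln\eta|/\lambda ,
\label{old}
\end{equation}
where $\sigma$ and $\lambda$ are the surface tension and the kinetic coefficient, $D_f$ is the diffusion coefficient of the front, and $\eta$ is the noise amplitude. Their subsequent pulled-front analysis \cite{PRE} gave a minimal radius for helical fronts, as did earlier phenomenological work \cite{Polezhaev}, and left the calculation of $P_{\rm H}$ open. Stripe orientation behind moving quenches has been studied in detail \cite{FW,GS}, but we know of no derivation of $P_{\rm H}$.

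Here we calculate $P_{\rm H}$ in the limit of weak noise and a fast front. The central result, Eq.~(\ref{PH}), gives its dependence on the radius, the front speed and the noise at the time when the pattern emerges. It also covers helicoids in filled tubes, for which the simulations of Ref.~\cite{PRL} could not provide statistics. We further show that the lower bound in (\ref{old}) is the exact threshold in this limit, including in the nonlinear stage, whereas the upper bound does not control the size of $P_{\rm H}$.

The gel occupies $x>0$ and has cross section $\Omega$. This is a circle of radius $R$ (the tube-in-tube layer) or a disk of radius $R$ (the filled tube), with points $y$ and azimuth $\varphi$. The front is at $x_f=\sqrt{2D_ft}$, and $\xi=x_f-x$ is the distance behind it. The scaled concentration starts from $m=-1$ and obeys, with no-flux boundaries,
\begin{align}
\partial_tm={}&\lambda\Delta[f(m)-\sigma\Delta m]+\partial_tm_d(\xi)\nonumber\\
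&+\eta\,e^{r_0^2\Delta}\nabla\!\cdot[\chi(\xi)\boldsymbol\zeta].
\label{model}
\end{align}
This is the model of Ref.~\cite{PRL} with three idealizations. First, the reaction zone, which is narrow and leaves a uniform deposit \cite{GR,Antal}, is given a rigid profile: $m_d$ is smooth and monotone, equals $-1$ for $\xi\le0$, and equals $m_0$ beyond a fixed width. The deposit is unstable, $a=1-3m_0^2>0$. Second, $\boldsymbol\zeta$ is Gaussian white noise, a cutoff $r_0>0$ replaces the lattice spacing, and the concentration factor of the noise is evaluated on the deposit, $\chi^2=(m_d+1)/(m_0+1)$. Third, $f(m)=m^3-m$ is continued for $|m|>2$ as a smooth odd increasing function that is eventually linear.

The fastest mode of the deposit has wave number $k_*=\sqrt{a/2\sigma}$ and growth rate $\omega_*=\lambda a^2/4\sigma$. We observe the tube near a depth $x_0$, which the front passes at time $t_0$ with speed $v=D_f/x_0$. The limit considered is $\Lambda=|\ln\eta|\to\infty$ with
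\begin{equation}
g=\frac{2\lambda^2a^2|\ln\eta|}{v^2}\ \ \text{fixed},\qquad \omega_*t_0\ge\Lambda^4 .
\label{regime}
\end{equation}
Thus $D_f$ and $x_0$ grow, while all the other parameters stay fixed. The second condition makes the deceleration of the front gentle.

Let $\psi_j\propto e^{in_j\varphi}$ be the no-flux eigenfunctions of $-\Delta$ on $\Omega$, with eigenvalues $\mu_j$ and unit mean square. The lowest ones are $\psi_0=1$ and the pair $\psi_{\pm1}$, with $\mu_{\pm1}=\nu^2/R^2$. We write $h$ for the value of $|\psi_{\pm1}|^2$ on the wall. For the layer, $\nu=h=1$. For the filled tube, $\nu\approx1.841$ is the first zero of $J_1'$, and $h=\nu^2/(\nu^2-1)\approx1.418$. We put $k_j=(k_*^2-\mu_j)^{1/2}$. Throughout, we exclude the countably many radii at which some $k_j$ vanishes or $k_1/k_*$ is rational.

\emph{Distribution of the pattern.} There is a time $T$, with $\omega_*T=\Lambda+\frac14\ln\Lambda+O(1)$, such that for every fixed real $s$
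\begin{equation}
m(x_0+x,y,t_0+T+s/\omega_*)-m_0\ \longrightarrow\ U_s(x,y)
\label{limit}
\end{equation}
in distribution, in the $C^1$ norm on every bounded window. Here $m_0+U_s$ solves the nonlinear equation (\ref{model}) in an infinite tube without source or noise. It is determined by $U_s=e^s\Psi+O(e^{2s})$ for $s\to-\infty$, where
\begin{equation}
\Psi={\rm Re}\sum_{\mu_j<k_*^2}A_j\psi_j(y)\,e^{ik_jx}.
\label{Psi}
\end{equation}
The $A_j$ are independent centered complex Gaussians with uniform phases and
\begin{equation}
\langle|A_j|^2\rangle=\beta_j=\frac{k_*}{k_j}\,e^{-g\mu_j}.
\label{betaj}
\end{equation}

The proof is in Secs.~A--D of the Supplementary Information. It builds on familiar ideas: the random-wave picture of spinodal decomposition \cite{Cahn,BMW}, Gaussian growth followed by deterministic saturation \cite{Suzuki,HLR}, and the amplification of noise in a convectively unstable medium \cite{Deissler}. The new element is the bias $e^{-g\mu_j}$ imposed by the front.

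This bias has a simple origin. The envelope of wave $j$ spreads along the tube with diffusion coefficient $d_j=4\lambda\sigma k_j^2$. Noise injected a distance $X$ upstream has a head start $X/v$, so its intensity is larger by $e^{2\omega_*X/v}$. Integrating this gain against the squared envelope, $(d_jT)^{-1}e^{-X^2/2d_jT}$, gives a result proportional to $k_j^{-1}e^{gk_j^2}$. Bands have the largest $k_j$ and profit most from the older part of the deposit.

We now classify the pattern in a window $|x-x_0|\le\ell$. We call it a \emph{single helix} (helicoid) if $m-m_0$ has exactly two zeros, both simple, on every circle of the wall, and the arc where $m>m_0$ makes more than one turn along the window. We call it \emph{banded} if $m>m_0$ on one entire cross section and $m<m_0$ on another. The probability of emergence, $P_{\rm H}$, is the probability of a single helix in the successive limits $\eta\to0$, $s\to-\infty$, and $\ell\to\infty$. The second limit selects the stage at which the contrast is small but independent of $\eta$. Bounds on $P_{\rm H}$ refer to both upper and lower limits.

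\emph{Probability of a helix.} Define
\begin{equation}
R_c=\nu\sqrt{\frac{2\sigma}{a}},\qquad
\beta=\frac{h\,e^{-g\nu^2/R^2}}{\sqrt{1-R_c^2/R^2}} .
\label{beta}
\end{equation}
Let $R_2$ be the radius at which the next transverse mode enters (\ref{Psi}). It is $2R_c$ for the layer and about $1.66R_c$ for the filled tube. Then $P_{\rm H}=0$ for $R<R_c$, while for $R_c<R<R_2$
\begin{equation}
P_{\rm H}=F(\beta)\equiv\frac{2\beta}{1+2\beta}
\left[1-\frac{\arctan\sqrt{1+2\beta}}{\sqrt{1+2\beta}}\right].
\label{PH}
\end{equation}
In this interval the pattern is banded with the complementary probability. For all $R>R_c$,
\begin{equation}
|P_{\rm H}-F(\beta)|\le{\sum_j}'\max(1,|n_j|)\,\max_\Omega|\psi_j|\,\sqrt{\beta_j},
\label{error}
\end{equation}
where the sum runs over the waves in (\ref{Psi}) with $j\ne0,\pm1$.

To derive these statements, note that the two classes are disjoint, open in $C^1$, and unchanged by rescaling $m-m_0$. By (\ref{limit}), $P_{\rm H}$ is therefore at least the probability that $\Psi$ is a single helix, and at most the probability that $\Psi$ is not banded. For $R<R_c$ only $j=0$ occurs in $\Psi$, so it is banded. For $R>R_c$ we have on the wall
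\begin{align}
\Psi&={\rm Re}[Z(x)e^{i\varphi}]+H(x,\varphi),\nonumber\\
Z&=\sqrt h\,\big(A_1e^{ik_1x}+\bar A_{-1}e^{-ik_1x}\big),
\end{align}
where $H$ collects the other waves. Put
\begin{equation}
Z_{\min}=\min_x|Z|=\sqrt h\,\big||A_1|-|A_{-1}|\big| ,
\end{equation}
and let $E$ be the sum in (\ref{error}) with $|A_j|$ in place of $\sqrt{\beta_j}$. Then $[H^2+(\partial_\varphi H)^2]^{1/2}\le|A_0|+E$.

Suppose that $Z_{\min}>|A_0|+E$, and write $\phi=\varphi+\arg Z$. Then $\Psi>0$ at $\phi=0$ and $\Psi<0$ at $\phi=\pi$. At a zero of $\Psi$,
\[
|Z\sin\phi|=(|Z|^2-H^2)^{1/2}>|\partial_\varphi H|,
\]
so $\partial_\varphi\Psi$ has the sign of $-\sin\phi$. Each half circle thus contains exactly one zero, and it is simple. The larger term of $Z$ controls its winding, as in Lagrange's problem of mean motion \cite{Weyl}: $\arg Z=\pm k_1x+O(1)$. Hence $\Psi$ is a single helix in every long window.

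Suppose instead that $Z_{\min}<|A_0|-E$. Since $k_1/k_*$ is irrational, there are positions where $|Z|$ is arbitrarily close to $Z_{\min}$ while ${\rm Re}(A_0e^{ik_*x})$ is arbitrarily close to $|A_0|$, and others where it is close to $-|A_0|$. The modulus $|\psi_{\pm1}|$ is largest on the wall. These cross sections therefore have a single sign, and $\Psi$ is banded.

For $R<R_2$ we have $E=0$, and so $P_{\rm H}={\rm Prob}(Z_{\min}>|A_0|)$. A helix appears precisely when one of the two helical amplitudes on the wall exceeds the sum of the other two amplitudes. The variable $|A_0|^2$ is exponential with mean one, so $1-P_{\rm H}=\langle e^{-Z_{\min}^2}\rangle$. Write the two helical amplitudes as $\sqrt\beta\,\rho\cos\theta$ and $\sqrt\beta\,\rho\sin\theta$. Their joint density is $2\rho^3e^{-\rho^2}\sin2\theta$ for $0<\theta<\pi/2$. Integration over $\rho$ gives
\begin{equation}
1-P_{\rm H}=\int_0^{\pi/2}\frac{\cos\vartheta\,d\vartheta}{(1+\beta-\beta\cos\vartheta)^2}.
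\end{equation}
This is the derivative with respect to $q$, at $p=1+\beta$ and $q=\beta$, of
\[
\int_0^{\pi/2}\!\frac{d\vartheta}{p-q\cos\vartheta}
=\frac{2}{\sqrt{p^2-q^2}}\arctan\sqrt{\frac{p+q}{p-q}},
\]
and (\ref{PH}) follows. For larger $R$, the undecided cases on either side confine $|A_0|$ to an interval of length $E$ that is independent of $A_0$. The density of $|A_0|$ is less than one, so each side has probability at most $\langle E\rangle$. This proves (\ref{error}).

The function $F$ increases from $0$ to $1$, with $F\simeq(2-\pi/2)\beta$ at small $\beta$. In both geometries, all eigenvalues entering (\ref{error}) exceed $2\mu_1$. The error is therefore negligible compared with $F$ when $g\to\infty$, and for every admissible $R>R_c$
\begin{equation}
P_{\rm H}\simeq\Big(2-\frac\pi2\Big)\frac{h}{\sqrt{1-R_c^2/R^2}}\;
\eta^{\,2(\lambda a\nu/vR)^2}.
\label{power}
\end{equation}

Equations (\ref{PH}) and (\ref{power}) show that helices are favored by a faster front and by stronger noise, the two trends reported in Ref.~\cite{PRL}. The noise dependence is opposite to that suggested by (\ref{old}), whose window widens as $\eta$ decreases. In fact, the upper inequality in (\ref{old}) holds throughout the regime (\ref{regime}), although $P_{\rm H}$ can be arbitrarily small there. The relevant comparison is between $vR$ and $\lambda a|\ln\eta|^{1/2}$.

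The dependence on $R$ is not monotonic. Just above $R_c$, the factor $1/k_1$ produces a peak in which $P_{\rm H}\to1$; this peak is exponentially narrow for large $gk_*^2$. Once $2gk_1^2>1$, $\beta$ increases with $R$. In wide layers the higher waves take over, and $P_{\rm H}=O(R^{-1/3})$ as $R\to\infty$ at fixed $g$ (Sec.~E). A rise followed by a decline is also what the experiments show.

The threshold $R_c$ remains sharp in the nonlinear stage. For $R<R_c$, $\Psi$ and hence $U_s$ do not depend on $y$, so transverse structure vanishes in probability at every fixed $s$. For $R>R_c$ and $m_0=0$, the pattern approaches a saturated stationary helix with a probability that stays positive as $\eta\to0$ (Sec.~E). For a layer with $m_0=0$, the condition $R>R_c$ is exactly $L_y^2>8\pi^2\sigma$. The helical fronts of Ref.~\cite{PRE} exist already for $R\gtrsim1.035\sqrt{\sigma/a}$. Between this radius and $R_c\approx1.414\sqrt{\sigma/a}$, weak noise behind a fast front does not generate helices.

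The closed form (\ref{PH}) describes the pattern as it emerges. Saturation may change its topology. The statistics at that stage are fixed by (\ref{limit})--(\ref{betaj}), but we have no elementary formula for them, and late coarsening is not covered. The simulations of Ref.~\cite{PRL} used moderate noise and found a threshold $L_y\approx32$, compared with $2\pi R_c\approx7.9$, so we do not claim numerical agreement with them. A direct test of (\ref{PH}) would count helices at onset in narrow tubes at several front speeds.

\section{Supplementary Information}

\subsection{A. Scaled equation and kernel bounds}

We measure lengths in $1/k_*$ and times in $1/\omega_*$, move the origin to $(x_0,t_0)$, and absorb constants into $f$ and $\eta$. The first term on the right of (\ref{model}) becomes $\Delta[f(m)-\Delta m]$, with $f'(m_0)=-2$. Moreover $v^2=8\Lambda/g$, and the front speed is $V(t)=v(1+t/t_0)^{-1/2}$. We work on the interval $-\Lambda\le t\le2\Lambda$, where
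\[
\xi=v\tau+o(1),\qquad \tau=t-x/v .
\]
The time $T$ is defined by
\begin{equation}
\eta^2T^{-1/2}e^{2T}=2\sqrt{2\pi}\,|\Omega|\,e^{2r_0^2-g}.
\label{T}
\end{equation}
The norm $\|\cdot\|_p=\langle|\cdot|^p\rangle^{1/p}$ is taken at a given point $\br=(x,y)$ and a given time. Constants $C$ may depend on $p$ and on the fixed parameters, but not on $\eta$. Since $f$ is globally Lipschitz, Picard iteration of the integral form of (\ref{model}) converges to its unique solution.

Let $G_\theta(\br,\br')$ be the kernel of $e^{\theta L}$ in the infinite tube, where $L=-\Delta^2-2\Delta$. For $\theta\le1$ and derivatives of order $n\le4$, it obeys the standard parabolic bound \cite{EI}
\[
|\partial^nG_\theta|\le C\theta^{-(d+n)/4}\exp\big(-c|\br-\br'|^{4/3}\theta^{-1/3}\big),
\]
where $d=2$ or $3$. The semigroup property then gives, for all $\theta>0$,
\begin{equation}
\int|\partial^nG_\theta|\,e^{|x-x'|}d\br'\le C\theta^{-n/4}e^{C\theta}.
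\label{K1}
\end{equation}

For long times we expand in the $\psi_j$. The growth rate is $\omega=1-(k^2+\mu_j-1)^2$. Shift $k\to k+i\alpha$ with $|\alpha|\le1$, and put $P=k^2-\alpha^2+\mu_j-1$. Since $k^2\le P+1+\alpha^2$,
\[
{\rm Re}\,\omega=1-P^2+4\alpha^2k^2\le1+16\alpha^2-P^2/2 .
\]
For small $\alpha$, $P$ has two simple zeros in $k$ if $\mu_j<1$. If $\mu_j>1$, it is bounded below by a multiple of $\mu_j+k^2$. Plancherel's identity therefore yields, for $\theta\ge1$ and small $|\alpha|$,
\begin{equation}
\Big[\int|\partial^nG_\theta|^2e^{2\alpha(x-x')}d\br'\Big]^{1/2}
\le C\theta^{-1/4}e^{(1+16\alpha^2)\theta}.
\label{K2}
\end{equation}
For the noise kernel $\nabla'e^{r_0^2\Delta}G_\theta$, the same bound holds for all $\theta\ge0$ with $(1+\theta)^{-1/4}$. Without this algebraic factor it holds for all $|\alpha|\le1$.

Define $\cG Q(t)=\int_{-\Lambda}^t\Delta G_{t-t'}Q(t')\,dt'$ and $\kappa=1+64/v^2$. In the space with norm $\sup\|Q\|_p/\text{weight}$, the operator $\cG$ has the following norms for large $v$:
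\begin{equation}
\begin{array}{ll}
O(v^{-1/2})&\text{for the weight }e^{\xi/2},\\[2pt]
\le C_0(c-5/4)^{-1/2}&\text{for }e^{c\tau},\ c\ge3/2\text{ fixed},\\[2pt]
O(\Lambda)&\text{for }e^{\kappa\tau}.
\end{array}
\label{norms}
\end{equation}
The first line follows from (\ref{K1}) and $V\ge v/2$, which give the integral $\int\theta^{-1/2}e^{(C-v/4)\theta}d\theta$. For the second, (\ref{K1}), (\ref{K2}) and the Cauchy-Schwarz inequality give
\begin{equation}
\int|\Delta G_\theta|\,e^{\alpha_1|x-x'|}d\br'\le C\theta^{-1/2}e^{5\theta/4}
\label{K3}
\end{equation}
for a small fixed $\alpha_1>0$, and we have $c/v\le\alpha_1$. For the third, apply Cauchy-Schwarz with the factor $e^{-|x-x'|/v}$. As $\Lambda/v^2$ is bounded, the weighted kernel integral is at most $Cv^{1/2}\theta^{-1/4}e^\theta$ for $1\le\theta\le3\Lambda$. Finally, $v^{1/2}\Lambda^{3/4}=O(\Lambda)$.

\subsection{B. The noiseless front}

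A decelerating front might seed bands deterministically, and such a seed would be amplified as strongly as the noise. We exclude this by constructing a noiseless profile that is accurate to all orders in $\eta$. The method is a high-order truncation, as in adiabatic theory \cite{Neishtadt}.

Write $M=m_d(\xi)+w(\xi,t)$. After one integration in $\xi$, the noiseless equation reads
\begin{align}
(v+\partial_\xi^3)w={}&(v-V)w+\partial_\xi f(m_d+w)-m_d'''\nonumber\\
&-\Theta(\xi)\int_{-\infty}^\xi\partial_tw\,d\xi' ,
\label{w}
\end{align}
with $\Theta=1$. We instead take a cutoff $\Theta$ that falls from $1$ to $0$ between $\xi=4v\Lambda$ and $4v\Lambda+1$. We solve (\ref{w}), with the cubic $f$, among polynomials $w=\sum_{i\le n}w_i(\xi)t^i$ of degree $n=\lceil\Lambda\rceil$, discarding all higher powers of $t$. The norm is
\begin{gather*}
|w|_*=\sum_i\Lambda^{3i}\sup_\xi\frac{|w_i|}{\varrho},\\
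\varrho(\xi)=e^{-|\xi|}+\Lambda^{-2}\min(1,e^\xi).
\end{gather*}
It satisfies $|w\tilde w|_*\le2|w|_*|\tilde w|_*$.

The kernel of $(1+\partial^3)^{-1}$ and its derivative decay as $e^{-|\xi|/2}$, and $\varrho(\xi+\xi')\le e^{|\xi'|}\varrho(\xi)$. By scaling, $(v+\partial^3)^{-1}$ has norm $O(1/v)$ and $(v+\partial^3)^{-1}\partial$ has norm $O(v^{-2/3})$. Multiplication by $v-V$ has norm $O(v\Lambda^3/t_0)=O(v/\Lambda)$. The derivative $\partial_t$ has norm at most $n/\Lambda^3\le2\Lambda^{-2}$, and $\int_{-\infty}^\xi\varrho\le C\min(1,e^\xi)$ on the support of $\Theta$. The last term of (\ref{w}) is therefore a bounded operator. The inhomogeneous term $\partial_\xi f(m_d)-m_d'''$ has compact support.

It follows that (\ref{w}) defines a contraction of the unit ball, with a fixed point $|w|_*=O(1/v)$. Thus $M$ stays in the range where $f$ is cubic, and
\begin{equation}
|M-m_0|\le C\min(1,e^{-\xi})+C\Lambda^{-2}.
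\label{M}
\end{equation}
For $|t|\le2\Lambda$, the discarded powers contribute at most $Cv(2/\Lambda^2)^{n+1}\le e^{-\Lambda\ln\Lambda}$. Hence $M$ solves the noiseless equation up to a residual with two parts. One consists of first and second $x$ derivatives of functions bounded by $e^{-\Lambda\ln\Lambda}$. The other, due to $\Theta$, is the derivative of a function of at most linear growth supported in $x\le-v\Lambda$.

Let $\tilde m$ solve (\ref{model}) in the infinite tube with this residual added, starting from $M$ at $t=-\Lambda$. To compare it with $m$, extend $m$ evenly across the gel surface. Up to $t=-\Lambda$ we have $V\ge v$. The first line of (\ref{norms}) therefore also holds in the half tube for the whole earlier history. The source contributes at most
\[
Ce^{\xi/2}\int V(t')\,e^{-[x_f(t)-x_f(t')]/4}dt'\le Ce^{\xi/2},
\]
and the noise contributes less. Consequently $\|m+1\|_p\le Ce^{\xi/2}$, and $|M+1|$ obeys the same bound.

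At $t=-\Lambda$, then, $\|m-\tilde m\|_p\le Ce^{-(x+v\Lambda)/2}$. Apart from the residual, the two equations differ only through the source and noise in the reflected region $x<-x_0$, and $x_0\gg v\Lambda$. We move the derivatives in the residual onto $G$ and apply (\ref{K1}) and Gronwall's inequality. This gives
\begin{equation}
\|m-\tilde m\|_p\le e^{C\Lambda}\big[e^{-(x+v\Lambda)/2}+e^{-\Lambda\ln\Lambda}\big],
\label{local}
\end{equation}
which tends to zero in any fixed window.

\subsection{C. Growth of the fluctuations}

The difference $u=\tilde m-M$ satisfies
\begin{equation}
u=X+\cG[qu+N(u)].
\label{u}
\end{equation}
Here $X$ is the Gaussian response of $\partial_t-L$ to the noise, $q=f'(M)+2$, and
\[
N(u)=f(M+u)-f(M)-f'(M)u .
\]
The function $N$ is globally Lipschitz, and $|N'(u)|\le C|u|$. By (\ref{M}), we can write $q=q_0+q_1$ with $|q_0|\le C\min(1,e^{-\xi})$ and $|q_1|\le C\Lambda^{-2}$.

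\emph{Near the front.} Since $\chi^2\le e^\xi$, It\^o's isometry gives
\[
\|X\|_2^2\le C\eta^2e^\xi\int_0^\infty e^{(C-v/2)\theta}d\theta .
\]
The first line of (\ref{norms}) then yields $\|u\|_p\le C\eta v^{-1/2}e^{\xi/2}$. Therefore
\begin{equation}
\|q_0u\|_p\le C\eta v^{-1/2}e^{-|\xi|/4}\min(1,e^{2\tau}).
\label{q0}
\end{equation}

\emph{Linear growth.} With $\tau_+=\max(\tau,0)$ and
\[
B(\tau)=\eta\,(1+\tau_+)^{-1/4}e^{\kappa\tau},
\]
we claim that
\begin{equation}
\|X\|_p\le CB,\qquad \|\cG q_0u\|_p\le Cv^{-1/2}B .
\label{B}
\end{equation}
A source at position $x'$ and at a time earlier by $\theta$ has $\tau'=\tau-\theta+(x-x')/v$. Both $\chi$ and (\ref{q0}) are bounded by expressions containing the factor $\min(1,e^{2\tau'})$. For $\theta\le\tau_+$, replace this factor by $1$ and use (\ref{K2}) with $\alpha=0$. For $\theta>\tau_+$, replace it by $e^{2\tau'}$ and use $\alpha=2/v$. It\^o's isometry gives
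\begin{align*}
\|X\|_2^2\le{}&C\eta^2\int_0^{\tau_+}(1+\theta)^{-1/2}e^{2\theta}d\theta\\
&+C\eta^2\int_{\tau_+}^\infty(1+\theta)^{-1/2}e^{2\kappa\theta+4(\tau-\theta)}d\theta ,
\end{align*}
which is at most $CB^2$. For $\cG q_0u$ we apply Cauchy-Schwarz in $\br'$ against the factor $e^{-|\xi'|/4}$ when $\theta\ge1$, and (\ref{K1}) when $\theta<1$. Up to the integrable singularity $\theta^{-1/2}$ at zero, the integrands are the square roots of those above, multiplied by $Cv^{-1/2}$. This proves (\ref{B}).

Now define
\begin{gather*}
Y=(1-\cG q_1)^{-1}(X+\cG q_0u),\\
\cG_1=(1-\cG q_1)^{-1}\cG ,
\end{gather*}
so that $u=Y+\cG_1N(u)$. Let
\[
W=\max\big(e^{3(\tau-T)/4},\,e^{5(\tau-T)/4}\big).
\]
Equation (\ref{T}) and the boundedness of $T/v^2$ imply $B\le CW$ and $\eta e^{\kappa\tau}\le C\Lambda^{1/4}W$. By the third line of (\ref{norms}), $\cG q_1$ has norm $O(1/\Lambda)$ for the weight $e^{\kappa\tau}$. Hence
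\begin{equation}
\|X\|_p\le CW,\quad \|Y-X\|_p\le C(v^{-1/2}+\Lambda^{-3/4})W .
\label{Y}
\end{equation}
By the second line of (\ref{norms}), $\cG_1$ has norm $O(n^{-1/2})$ for the weights $W^n$ with fixed $n\ge2$. On these weights it differs from $\cG$ by $O(\Lambda^{-2})$.

\emph{Nonlinear terms.} Let $N_\epsilon$ be $N$ with its argument clipped to $[-\epsilon,\epsilon]$. Its Lipschitz constant is $O(\epsilon)$, and $|N_\epsilon(Y+r)|\le CY^2+C\epsilon|r|$. For a small fixed $\epsilon$, the equation $\hat u=Y+\cG_1N_\epsilon(\hat u)$ is a contraction for $\hat u-Y$ with the weight $W^2$. Thus $\|\hat u-Y\|_p\le CW^2$ for every $p$. Next,
\[
u-\hat u=\cG_1[N(u)-N(\hat u)]+\cG_1[N(\hat u)-N_\epsilon(\hat u)].
\]
The last bracket vanishes unless $|\hat u|>\epsilon$, so it is at most $C_n|\hat u|^n$ for any $n\ge1$. Fix $n$ so large that the first term is a contraction for the weight $W^n+W^{2n}$. Picard iteration starting from $\hat u$ then gives
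\begin{equation}
\|u-Y\|_p\le C(W^2+W^{2n}).
\label{NL}
\end{equation}

\subsection{D. The limiting distribution}

\emph{Covariance.} The $j$th component of $e^{r_0^2\Delta}G_\theta$ is a kernel $\gamma_j(x,\theta)$ on the line. If $\mu_j<1$, expand $\omega$ about $k=\pm k_j$. Plancherel's identity and dominated convergence give
\[
\gamma_j=e^{\theta-r_0^2}\,\frac{e^{-x^2/4d_j\theta}}{\sqrt{4\pi d_j\theta}}\;2\cos k_jx+o(\theta^{-1/4}e^\theta)
\]
in $L^2(dx)$, where $d_j=4k_j^2$. The same holds for $\partial_x\gamma_j$, with the cosine differentiated. The modes with $\mu_j>1$ are exponentially smaller.

The covariance of $X$ at the two points $(x_i,y_i,T+s_i)$, $i=1,2$, is
\[
\frac{\eta^2}{|\Omega|}\sum_j\psi_j(y_1)\bar\psi_j(y_2)\,I_j ,
\]
where
\[
I_j=\iint\chi^2\big[\partial_x\gamma_j^{(1)}\partial_x\gamma_j^{(2)}+\mu_j\gamma_j^{(1)}\gamma_j^{(2)}\big]dx'dt'
\]
and $\gamma_j^{(i)}=\gamma_j(x_i-x',T+s_i-t')$. Put $x'=-l\sqrt T$. For fixed $t'$, $\chi^2$ tends to the indicator of $t'>-l\sqrt{g/8}$. By the Riemann-Lebesgue lemma and $k_j^2+\mu_j=1$, the oscillating factors average to $2\cos k_j(x_1-x_2)$.

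After division by $T^{-1/2}e^{2T}$, the $x'$ integral is at most $Ce^{-|t'|}$, by the estimates leading to (\ref{B}). Dominated convergence therefore applies, and
\[
\frac{I_j\sqrt T}{e^{2T}}\to e^{s_1+s_2-2r_0^2}\cos k_j(x_1-x_2)\,J_j ,
\]
with
\begin{align*}
J_j&=\frac1{2\pi d_j}\int dl\,e^{-l^2/2d_j}\int_{-l\sqrt{g/8}}^\infty e^{-2t'}dt'\\
&=\frac{e^{gk_j^2}}{4\sqrt{2\pi}\,k_j}.
\end{align*}
By (\ref{T}), the limiting covariance is
\[
\tfrac12e^{s_1+s_2}\sum_j\beta_j\psi_j(y_1)\bar\psi_j(y_2)\cos k_j(x_1-x_2).
\]
This is the covariance of $e^s\Psi$ as given by (\ref{Psi}) and (\ref{betaj}).

The amplitudes $A_j$ are real-linear functions of the values of $e^s\Psi$ at finitely many points. Apply the same linear functions to $X$, and call the results $A_j^\eta$. Convergence of the covariances shows that $A^\eta\to A$ in distribution. It also shows that $\|X-e^s\Psi[A^\eta]\|_p\to0$ at each point at time $T+s$.

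\emph{Nonlinear stage.} Let $N_0$ be $N$ with $M$ replaced by $m_0$. The field $U$ is defined by
\[
U_s=e^s\Psi+\int_{-\infty}^s\Delta G_{s-s'}N_0(U_{s'})\,ds' .
\]
Put $b=e^s\sup|\Psi|$. By (\ref{K3}), this equation is a contraction with the weight $e^{2s}$ as long as $b$ is small. The solution continues to all $s$ and depends continuously on $A$. It obeys $|U_s-e^s\Psi|\le C(b^2+b^K)$ for some $K$. By (\ref{K1}), the $O(e^{2s})$ estimate for $s\to-\infty$ also holds for the gradient.

Let $\delta_p(s)$ be the supremum, over all $\br$ and $s'\le s$, of
\[
\limsup_{\eta\to0}\|u(\br,T+s')-U_{s'}[A^\eta](\br)\|_p .
\]
By (\ref{Y}) and (\ref{NL}), $\delta_p$ is finite, and $\delta_p(s)\le C_pe^{3s/2}$ for $s\le0$. We subtract the equations for $u$ and $U$ and apply Fatou's lemma. The required domination comes from (\ref{K3}), (\ref{Y}) and (\ref{NL}), and $M\to m_0$ pointwise by (\ref{M}). We obtain
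\begin{equation}
\delta_p(s)\le C\int_0^\infty\theta^{-1/2}e^{5\theta/4}\,\delta_p(s-\theta)\,d\theta .
\label{delta}
\end{equation}
For $s\le0$, the bound $|N_0'(u)|\le C|u|$ and H\"older's inequality allow us to replace $\delta_p(s')$ in the integrand by $C_pe^{3s'/4}\delta_{2p}(s')$. Iterating this version shows that $\delta_p=O(e^{cs})$ as $s\to-\infty$ for every $c$. For large $c$, (\ref{delta}) is a strict contraction with the weight $e^{cs}$. Hence $\delta_p=0$.

Together with (\ref{M}) and (\ref{local}), this proves (\ref{limit}) for finite-dimensional distributions. To obtain convergence in $C^1$, restart the equation for $m$ at time $T+s-1$. During this last unit of time, the preceding estimates give $\|m\|_p\le Ce^{|x|/2}$, and the source is at a distance of order $vT$. Interpolating (\ref{K1}) between $n=3$ and $n=4$ bounds all moments of the H\"older quotients of $\nabla m$ with exponent $1/2$. The time singularity is $\theta^{-7/8}$, which is integrable. Kolmogorov's criterion gives tightness in $C^1$ on each window and completes the proof.

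\subsection{E. Wide layers and saturated helices}

\emph{Wide layers.} Consider the circle $x=0$ of the layer. For a single helix there is a function $p(\varphi)=\cos(\varphi-\varphi_0)-\cos\varphi_1$ with $p\cdot(m-m_0)\ge0$. The existence of such a $p$ is a closed condition. Hence $P_{\rm H}$ is at most the probability that $p\Psi\ge0$ for some $\varphi_0,\varphi_1$.

Denote angular averages by a bar, and let $\Pi$ project onto the harmonics $|n|\le1$. On this event,
\[
\overline{|p\Psi|}=\overline{p\,\Pi\Psi}\le2\,\big[\,\overline{(\Pi\Psi)^2}\,\big]^{1/2}.
\]
There is a constant $c>0$ such that each $p$ satisfies $|p|\ge c$ on three quarters of the circle. Let $S^2=\frac12\sum_j\beta_j$ be the variance of $\Psi$. The fraction of the circle on which $|\Psi|<\epsilon S$ has mean less than $\epsilon$. It therefore exceeds one half with probability at most $2\epsilon$. In the remaining cases, $\overline{|p\Psi|}\ge c\epsilon S/4$. Markov's inequality gives
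\[
P_{\rm H}\le2\epsilon+\frac{C}{\epsilon^2}\,\frac{1+2\beta_1}{\sum_j\beta_j}.
\]
For large $R$, $\beta_1$ is bounded, while the sum contains at least $R$ terms, each at least $e^{-g}$. Choosing $\epsilon=R^{-1/3}$ yields $P_{\rm H}=O(R^{-1/3})$.

\emph{Saturated helices.} Let $m_0=0$ and $R>R_c$, in either geometry. First take $A_1=1$ and all other amplitudes zero. By uniqueness, $U_s$ depends on $x$ and $\varphi$ only through $\varphi+k_1x$, and it is odd under $\varphi\to\varphi+\pi$. Its evolution is a Cahn-Hilliard gradient flow on the compact cross section, with the elliptic operator $\Delta_\Omega+k_1^2\partial_\varphi^2$ in place of $\Delta$.

As $s\to-\infty$, the mean free energy relative to the uniform state is
\[
-\tfrac12e^{2s}\,\overline{\Psi^2}+O(e^{3s})<0 ,
\]
where the bar now denotes the average over $\Omega$. The free energy decreases along the flow, and the forward orbit is precompact. By LaSalle's principle, $U_s$ approaches a set of stationary states whose free energy is bounded away from zero on the negative side. These states are screw invariant, odd under a half turn, and of finite amplitude. They are thus saturated helices or helicoids.

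Given $\epsilon>0$, for every sufficiently large $s$ the field $U_s$ is uniformly within $\epsilon$ of such a state. By continuity, the same is true on an open set of amplitudes, and this set has positive Gaussian measure. By (\ref{limit}), the probability that $m$ lies within $\epsilon$ of a saturated helix, in any fixed window at time $T+s$, has a positive lower limit as $\eta\to0$.

\end{document}
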